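\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title[Non-existence of fast implosions]{Non-existence of fast self-similar implosions for the Euler, Schr\"odinger, Landau, and Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider smooth irrotational self-similar implosions of the compressible Euler equations, with no symmetry, and prove an upper bound for their blow-up speed. For a monatomic gas the bound is $3-\sqrt3$, which is optimal. We deduce that the defocusing Schr\"odinger equation has no self-similar blow-up of hydrodynamic type with a smooth, vacuum-free profile in dimensions $2\le d\le 4$. The same holds for the Landau and Boltzmann equations with $\gamma\le\sqrt3$, unless the profile carries vorticity and has a non-hyperbolic or resonant stagnation point.
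\end{abstract}

\maketitle

\section{Introduction}

We consider the isentropic compressible Euler equations in $\R^d$, $d\geq2$:
\begin{equation}\label{e:euler}
\begin{split}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\tfrac1\kappa\nabla\rho^{\kappa}=0 .
\end{split}
\end{equation}
Here $\kappa>1$ is the adiabatic exponent. We set $\ell=2/(\kappa-1)$, so that the sound speed is $c=\rho^{1/\ell}$. A monatomic gas corresponds to $d=\ell=3$. A solution \emph{implodes} if its density and velocity become unbounded in finite time. The implosion is self-similar if, with the singularity placed at $(t,x)=(0,0)$,
\begin{equation}\label{e:ss}
u\approx(-t)^{\theta}\,U\left(\frac{x}{(-t)^{1+\theta}}\right),\qquad
c\approx(-t)^{\theta}\,C\left(\frac{x}{(-t)^{1+\theta}}\right),\qquad -1<\theta<0 .
\end{equation}
The number $r=1/(1+\theta)>1$ is called the \emph{blow-up speed}. Since \eqref{e:euler} has a two-parameter scaling symmetry, dimensional analysis does not determine $r$. We ask how large it can be.

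Self-similar implosions with a converging shock go back to Guderley \cite{Gud}; see also \cite{Laz}. Smooth ones were constructed by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS1}, and for further values of $\kappa$ in \cite{BCG,SWWZ}. All these profiles are spherically symmetric. They are orbits of a planar dynamical system, whose phase portrait singles out the two speeds
\begin{equation}\label{e:speeds}
r_+(d,\ell)=1+\frac{d-1}{(1+\sqrt\ell)^2},\qquad r_*(d,\ell)=\frac{d+\ell}{\ell+\sqrt d}.
\end{equation}
The speeds of the smooth radial profiles in these works stay below $r_+$ when $\ell\ge d$, and below $r_*$ when $\ell\le d$. For a monatomic gas $r_+=r_*=3-\sqrt3$. The non-radial implosions of \cite{CGSS1,CGSS2} are perturbations of radial profiles and have the same speeds.

The size of $r$ decides whether an implosion survives in a model that has \eqref{e:euler} as its leading order part. This is how blow-up was obtained for the compressible Navier-Stokes equations \cite{MRRS2,BCG,SWWZ} and for the energy supercritical defocusing Schr\"odinger equation \cite{MRRS3}. In the second case one needs $r>2$, and the radial profiles reach such speeds only if $d\ge5$. In kinetic theory, with a collision kernel of homogeneity $\gamma$, one needs $r>(3+\gamma)/(2+\gamma)$. Singularities have been built in this way for $\sqrt3<\gamma\le2$, by Bedrossian, Chen, Gualdani, Ji, Vicol and Yang \cite{BCGJVY} for the Landau equation, and by Jiang, Shao, Wei, Zhang and Zhou \cite{JSWZZ} for the cut-off Boltzmann equation. In the opposite direction, Golding and Henderson \cite{GH} found obstructions in the Coulomb case. Golding, Henderson and Silvestre \cite{GHS} essentially excluded the mechanism for soft potentials, and showed that the \emph{known} smooth implosions cannot be used when $\gamma<\sqrt3$.

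These works leave open whether the thresholds $d\geq5$ and $\gamma>\sqrt3$ are a by-product of spherical symmetry. A faster, non-radial profile could reach the three-dimensional Schr\"odinger equation, or the hard sphere gas. Conservation of energy does not prevent this. It only suggests $r\le1+d/(\ell+2)$, which leaves room for every energy supercritical power, and for every $\gamma>-1/3$.

Our strategy comes from the work of Bedrossian, Gualdani and Snelson \cite{BGS} on Type I singularities of kinetic equations. One allows an error in the self-similar ansatz, shows that it disappears in self-similar variables, and then uses the conservation laws of the limiting equation to exclude the profile. We apply this to implosions, which are not treated in \cite{BGS}. Here the profile has infinite mass and energy, so integrating the conservation laws is not enough. We use instead their pointwise form at one carefully chosen point. The result is summarized below and stated precisely in the next section.

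\medskip
\noindent{\bf Main Theorem Summary.} {\em Let a solution of \eqref{e:euler} have the form \eqref{e:ss}, where $U$ and $C$ are of class $C^1$, $C>0$, and $U$ is irrotational and grows sublinearly. No symmetry is assumed. Then $r\le r_+(d,\ell)$. If $r\ge2$, then also $r<r_*(d,\ell)$.}

\medskip
\noindent{\bf Corollary.} {\em The blow-up speed of such an implosion in a monatomic gas is at most $3-\sqrt3$, and this constant cannot be lowered.}

\medskip
We then turn to the defocusing Schr\"odinger equation
\begin{equation}\label{e:nls}
i\partial_t\psi+\tfrac12\Delta\psi=|\psi|^{p-1}\psi,\qquad x\in\R^d,
\end{equation}
and to the Landau and Boltzmann equations
\begin{equation}\label{e:kin}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad (x,v)\in\R^3\times\R^3 .
\end{equation}
For \eqref{e:nls} the limiting flow is automatically irrotational. Theorem \ref{t:nls} shows that a hydrodynamic self-similar singularity, radial or not, requires $d\ge5$ and $p>1+4/(d-2\sqrt d)$. For \eqref{e:kin}, Theorem \ref{t:kin} shows that it requires $\gamma>\sqrt3$, apart from an exceptional class of rotational profiles. Both thresholds are the ones met by the radial constructions.

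Let us describe the argument. In self-similar variables the gas moves with velocity $V=(1+\theta)y+U$, which is supersonic far from the origin. A radial profile has to cross a sonic sphere. There the radial derivatives drop out of the equations, and what is left is an algebraic relation that has no admissible solution for $r>r_+$. This is classical \cite{Gud,Laz,MRRS1}. Without symmetry, the sonic set is unknown, and the relation contains tangential derivatives of $U$ of unknown sign. We write $V=\nabla\chi$ and follow the points where $\chi$ is smallest on the spheres $\{|y|=R\}$. These points may jump as $R$ grows, but a jump can only lower the radial velocity. One of them is therefore exactly sonic, and at that point the tangential derivatives have a sign. The radial relation survives as an inequality.

\begin{remark}
Pointwise arguments at extremal points were used for self-similar potential flow by Elling and Liu \cite{EL}, in the case $\theta=0$ and for a different purpose. For the incompressible Euler equations, Constantin, Ignatova and Vicol \cite{CIV} obtained lower bounds on similarity exponents by following self-similar particle paths. We use that point of view in Lemma \ref{l:potential}.
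\end{remark}

\section{Main results on the Euler equations}\label{s:main}

Throughout the paper $t\in(-T,0)$, and
\begin{equation}\label{e:param}
\beta=1+\theta,\qquad \delta=-\theta,\qquad \nu=\beta-\delta=1+2\theta,\qquad r=\frac1\beta .
\end{equation}
The self-similar variables are
\begin{equation}\label{e:vars}
y=\frac{x}{(-t)^{\beta}},\qquad s=-\log(-t).
\end{equation}
We study solutions of the form
\begin{equation}\label{e:ansatz}
u(t,x)=\phi_1(t,x)+(-t)^\theta U(y),\qquad c(t,x)=\phi_2(t,x)+(-t)^\theta C(y),
\end{equation}
under three conditions.

The first one says that the errors are of lower order near the singularity: for every $R>0$,
\begin{equation}\label{e:error}
\lim_{t\to0}\,(-t)^{-\theta}\sup_{|x|\le R(-t)^\beta}\big(|\phi_1(t,x)|+|\phi_2(t,x)|\big)=0 .
\end{equation}
Bounded errors satisfy \eqref{e:error}, and nothing is required of their derivatives.

The second one says that the profile has no shocks and no vacuum, and grows sublinearly:
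\begin{equation}\label{e:profile-cond}
U\in C^1(\R^d;\R^d),\qquad C\in C^1(\R^d),\qquad C>0,\qquad \lim_{|y|\to\infty}\frac{|U(y)|}{|y|}=0 .
\end{equation}

The third one says that the profile, though not necessarily the solution, is irrotational:
\begin{equation}\label{e:irrot}
\partial_iU_j=\partial_jU_i,\qquad 1\le i,j\le d .
\end{equation}

\begin{theorem}\label{t:euler}
Let $d\ge2$, $\ell>0$ and $-1<\theta<0$. Let $(\rho,u)$ be a locally bounded distributional solution of \eqref{e:euler} on $(-T,0)\times\R^d$ of the form \eqref{e:ansatz}, and assume \eqref{e:error}, \eqref{e:profile-cond} and \eqref{e:irrot}. Then
\begin{equation}\label{e:bound1}
r\le 1+\frac{d-1}{(1+\sqrt\ell)^2}.
\end{equation}
If in addition $r\ge2$, then
\begin{equation}\label{e:bound2}
r<\frac{d+\ell}{\ell+\sqrt d}.
\end{equation}
\end{theorem}

The errors may vanish. Hence the theorem applies to every solution of the profile system
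\begin{equation}\label{e:profile}
\begin{split}
&\delta U+V\cdot\nabla U+\ell\, C\nabla C=0,\\
&\ell\,(\delta C+V\cdot\nabla C)+C\dv U=0,
\end{split}
\qquad\quad V:=\beta y+U,
\end{equation}
that satisfies \eqref{e:profile-cond} and \eqref{e:irrot}. We will use it in this form in Sections \ref{s:nls} and \ref{s:kin}.

\begin{remark}
Radial profiles are irrotational. Smooth radial profiles with speeds $r_n\to r_+$ are constructed in \cite{SWWZ} for $d=3$, $\kappa=5/3$, and in \cite{BCG} for $d=3$, $\kappa=7/5$. For other $\ell>d$ they are constructed in \cite{MRRS1} under a non-degeneracy condition. In all these cases \eqref{e:bound1} is optimal.
\end{remark}

\begin{remark}
The growth condition cannot be dropped. If $r=1+d/\ell$, which is larger than $r_+$, then \eqref{e:profile} is solved by $U=-\beta y$ and $\ell C^2=1+\beta\delta|y|^2$. This is the homogeneous compression of \cite{Kid}.
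\end{remark}

\begin{remark}
We do not know whether \eqref{e:bound1} holds for all rotational profiles. Lemma \ref{l:potential} extends it, for a monatomic gas, to those with hyperbolic, non-resonant stagnation points. When $\ell<d$, we also do not exclude non-radial profiles with $r<2$ and $r_*\le r\le r_+$. This last gap plays no role in the applications. Profiles with shocks or vacuum are not considered.
\end{remark}

Theorem \ref{t:euler} is proved in Section \ref{s:proof}. Section \ref{s:nls} deals with the Schr\"odinger equation, and Section \ref{s:kin} with the Landau and Boltzmann equations.

\subsection{Notation}
The open ball of radius $R$ centered at the origin is $B_R$, and $\langle w\rangle=(1+|w|^2)^{1/2}$. For $y\ne0$ we put $V_r(y)=V(y)\cdot y/|y|$. For matrices, $A:A'=\sum_{i,j}A_{ij}A'_{ij}$. The limit $t\to0$ is taken from below and is the same as $s\to\infty$. The symbol $\lesssim$ hides a constant that does not depend on the variables in the estimate.

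\section{Proof of Theorem \ref{t:euler}}\label{s:proof}

\subsection{Preliminary lemmas}

The first lemma removes time derivatives in the limit $s\to\infty$.

\begin{lemma}\label{l:limit}
Suppose that $\partial_sa=e$ in the sense of distributions on $(s_1,\infty)\times B_R$, and that $a(s,\cdot)$ and $e(s,\cdot)$ converge in $\mathcal D'(B_R)$ as $s\to\infty$. Then the limit of $e(s,\cdot)$ is zero.
\end{lemma}

\begin{proof}
Fix $\xi\in C_c^\infty(B_R)$, and $\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$. For large $n$,
\[
\int\zeta(s-n)\,\langle e(s),\xi\rangle\dd s=-\int\zeta'(s-n)\,\langle a(s),\xi\rangle\dd s .
\]
As $n\to\infty$, the left side tends to $\lim_s\langle e(s),\xi\rangle$. The right side tends to zero because $\int\zeta'=0$.
\end{proof}

In the rest of this subsection, $-1<\theta<0$ and $(U,C)$ is a solution of \eqref{e:profile} that satisfies \eqref{e:profile-cond} and \eqref{e:irrot}. Then $V=\nabla\chi$ for some $\chi\in C^2(\R^d)$.

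\begin{lemma}\label{l:identities}
There is a constant $K$ such that, on $\R^d$,
\begin{align}
|V|^2+\ell C^2&=K+2\nu\chi+\beta\delta|y|^2,\label{e:bernoulli}\\
(C^2\,\mathrm{Id}-V\otimes V):\nabla U&=\delta\,(U\cdot V-\ell C^2).\label{e:elliptic}
\end{align}
\end{lemma}

\begin{proof}
Since $U=V-\beta y$, the first equation in \eqref{e:profile} reads
\[
V\cdot\nabla V+\ell C\nabla C=\nu V+\beta\delta y .
\]
As $V$ is a gradient, $V\cdot\nabla V=\frac12\nabla|V|^2$, and \eqref{e:bernoulli} follows. Next, take the scalar product of the first equation in \eqref{e:profile} with $V$. By the second equation, $\ell C\,V\cdot\nabla C=-\delta\ell C^2-C^2\dv U$. This gives \eqref{e:elliptic}.
\end{proof}

For $R\ge0$ define
\[
m(R)=\min_{|y|=R}\chi(y),\qquad M(R)=\{y:\ |y|=R,\ \chi(y)=m(R)\}.
\]
Since $m(R)=\min_{|n|=1}\chi(Rn)$, the function $m$ is locally Lipschitz on $[0,\infty)$. Let $R>0$ and $y=Rn\in M(R)$. The tangential gradient of $\chi$ vanishes at $y$, so $V(y)=V_r(y)\,n$. Moreover
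\begin{equation}\label{e:touch}
m(R')\le\chi(R'n)\quad\text{for all }R'\ge0,\text{ with equality at }R'=R .
\end{equation}
In particular, $m'(R)=V_r(y)$ whenever $m$ is differentiable at $R$.

We define the critical speed $c_*(R)$ by
\begin{equation}\label{e:cstar}
(1+\ell)\,c_*(R)^2=K+2\nu\, m(R)+\beta\delta R^2 .
\end{equation}
By \eqref{e:bernoulli},
\begin{equation}\label{e:mean}
(1+\ell)\,c_*(R)^2=|V(y)|^2+\ell\, C(y)^2\qquad\text{for every }y\in M(R).
\end{equation}
Thus $c_*$ is well defined, positive and locally Lipschitz on $[0,\infty)$. At a point of $M(R)$, the relation $|V|<c_*(R)$ implies $|V|<C$, and the relation $|V|=c_*(R)$ implies $|V|=C$.

The next lemma is the main step.

\begin{lemma}\label{l:sonic}
There exist $R_0>0$ and $y_0\in M(R_0)$ such that
\begin{equation}\label{e:sonic}
V_r(y_0)=C(y_0)=c_*(R_0),
\end{equation}
while
\begin{equation}\label{e:before}
V_r(y)<c_*(R)\qquad\text{for all }0<R<R_0\text{ and }y\in M(R).
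\end{equation}
\end{lemma}

\begin{proof}
Let
\[
\mathcal R=\{R>0:\ V_r(y)\ge c_*(R)\text{ for some }y\in M(R)\}.
\]
A limit of points of $M(R_j)$, with $R_j\to R$, belongs to $M(R)$. Hence $\mathcal R$ is closed in $(0,\infty)$.

Small radii do not belong to $\mathcal R$. Indeed, if $y\in M(R)$, then $\chi(y)\le\chi(-y)$, so that $V(0)\cdot y\le o(R)$ as $R\to0$. Therefore $V_r(y)\le o(1)$, whereas $c_*(R)\to c_*(0)>0$.

Large radii belong to $\mathcal R$. Indeed, by \eqref{e:profile-cond}, we have $V_r=\beta R+o(R)$ and $\chi=\frac\beta2R^2+o(R^2)$, uniformly on $\{|y|=R\}$. Since $\nu+\delta=\beta$, \eqref{e:cstar} gives $c_*(R)=\beta R/\sqrt{1+\ell}+o(R)$.

Thus $R_0=\min\mathcal R$ exists and is positive, and \eqref{e:before} holds. In particular,
\begin{equation}\label{e:mprime}
m'<c_*\qquad\text{a.e. on }(0,R_0).
\end{equation}
Choose $y_0=R_0n\in M(R_0)$ with $V_r(y_0)\ge c_*(R_0)$. For $R<R_0$, \eqref{e:touch} and \eqref{e:mprime} yield
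\[
\chi(R_0n)-\chi(Rn)\le m(R_0)-m(R)\le\int_R^{R_0}c_*(R')\dd R' .
\]
We divide by $R_0-R$ and let $R\to R_0$, to find $V_r(y_0)\le c_*(R_0)$. So equality holds, and \eqref{e:mean} gives $C(y_0)=c_*(R_0)$.
\end{proof}

From now on we write $\sigma=c_*(R_0)/R_0>0$, so that
\begin{equation}\label{e:values}
V(y_0)=\sigma y_0,\qquad U(y_0)=(\sigma-\beta)y_0,\qquad C(y_0)=\sigma R_0 .
\end{equation}
The last two lemmas bound $\sigma$ from above and from below.

\begin{lemma}\label{l:upper}
We have $\sigma\le\beta$.
\end{lemma}

\begin{proof}
Let $\varphi=\chi-\frac\beta2|y|^2$, so that $\nabla\varphi=U$. On each sphere centered at the origin, $\varphi$ and $\chi$ have the same minimizers.

Suppose that the minimum of $\varphi$ over $\overline{B_{R_0}}$ is attained at an interior point $y_1$. Then $U(y_1)=0$, the matrix $\nabla U(y_1)$ is nonnegative, and $V(y_1)=\beta y_1$. We claim that $|V(y_1)|<C(y_1)$. This is clear if $y_1=0$. Otherwise $y_1\in M(|y_1|)$ and $|V(y_1)|=V_r(y_1)$, so the claim follows from \eqref{e:before} and \eqref{e:mean}. Consequently the left side of \eqref{e:elliptic} is nonnegative at $y_1$. The right side equals $-\delta\ell C(y_1)^2<0$, a contradiction.

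The minimum is therefore attained on the boundary, hence at $y_0$. This gives $U(y_0)\cdot y_0\le0$, which is the assertion.
\end{proof}

\begin{lemma}\label{l:lower}
If $\nu\le0$, then $(1+\ell)\sigma^2>\nu\sigma+\beta\delta$.
\end{lemma}

\begin{proof}
The equation $(1+\ell)a^2=\nu a+\beta\delta$ has one negative and one positive root. Let $a$ be the positive one. It suffices to show that $\sigma>a$.

We differentiate \eqref{e:cstar} and use \eqref{e:mprime} and $\nu\le0$. Almost everywhere on $(0,R_0)$,
\[
(1+\ell)\,c_*c_*'=\nu m'+\beta\delta R\ge\nu c_*+\beta\delta R .
\]
Since $(1+\ell)a=\nu+\beta\delta/a$, the Lipschitz function $e(R)=c_*(R)-aR$ satisfies
\[
(1+\ell)\,e'\ge\beta\delta\left(\frac R{c_*}-\frac1a\right)=-\frac{\beta\delta}{a\,c_*}\,e .
\]
The function $1/c_*$ is bounded on $[0,R_0]$, and $e(0)>0$. Gr\"onwall's inequality gives $e(R_0)>0$, that is, $\sigma>a$.
\end{proof}

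\subsection{Proof of Theorem \ref{t:euler}}

We first derive \eqref{e:profile}. In the variables \eqref{e:vars}, the functions $N=(-t)^{-\ell\theta}\rho$ and $W=(-t)^{-\theta}u$ satisfy
\begin{align*}
&\partial_sN+\ell\delta N+\beta y\cdot\nabla N+\dv(NW)=0,\\
&\partial_s(NW)+(\ell+1)\delta NW+\beta y\cdot\nabla(NW)+\dv(NW\otimes W)+\tfrac1\kappa\nabla N^\kappa=0
\end{align*}
in the sense of distributions. By \eqref{e:error}, $(N,W)\to(C^\ell,U)$ locally uniformly. Lemma \ref{l:limit} shows that $(C^\ell,U)$ solves the same equations without the $\partial_s$ terms. The profile is $C^1$ and $C>0$, so these equations hold pointwise and are equivalent to \eqref{e:profile}.

Let $y_0=R_0n$ be the point given by Lemma \ref{l:sonic}, and let $e_1,\dots,e_{d-1}$ be an orthonormal basis of $n^\perp$. The function $\tau\mapsto\chi(y_0\cos\tau+R_0e_i\sin\tau)$ has a minimum at $\tau=0$. Its second derivative there is nonnegative, which means that
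\[
D^2\chi(y_0)(e_i,e_i)\ge\frac{V_r(y_0)}{R_0}=\sigma .
\]
At $y_0$ we have $C^2\,\mathrm{Id}-V\otimes V=C^2\sum_ie_i\otimes e_i$ and $\nabla U=D^2\chi-\beta\,\mathrm{Id}$. Hence \eqref{e:elliptic} and \eqref{e:values} give
\[
(d-1)\,\sigma^2(\sigma-\beta)\le\delta\big(\sigma(\sigma-\beta)-\ell\sigma^2\big).
\]
Set $z=\sigma/\beta$ and $k=\delta/\beta=r-1$. The last inequality becomes
\begin{equation}\label{e:key}
k\,(1-z+\ell z)\le(d-1)\,z(1-z).
\end{equation}
By Lemma \ref{l:upper}, $0<z\le1$, and \eqref{e:key} rules out $z=1$. With $\lambda=z/(1-z)\in(0,\infty)$, we can rewrite \eqref{e:key} as
\begin{equation}\label{e:F1}
k\le F_1(\lambda):=\frac{d-1}{1+\ell+\lambda^{-1}+\ell\lambda}.
\end{equation}
Since $\lambda^{-1}+\ell\lambda\ge2\sqrt\ell$, this proves \eqref{e:bound1}.

Now assume that $r\ge2$, that is, $k\ge1$ and $\nu\le0$. Then \eqref{e:bound1} forces $\ell<d$. Because $\nu=\beta(1-k)$, Lemma \ref{l:lower} says that $\ell z^2>(1-z)(z+k)$, or
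\begin{equation}\label{e:F2}
k<F_2(\lambda):=\frac{\lambda\,(\ell\lambda-1)}{1+\lambda}.
\end{equation}
In particular $\lambda>1/\ell$. The function $F_2$ is increasing on $[1/\ell,\infty)$, and $F_1$ is strictly decreasing on $[1/\sqrt\ell,\infty)$. The number $\lambda_*=\sqrt d/\ell$ lies in both intervals, and
\[
F_1(\lambda_*)=F_2(\lambda_*)=\frac{d-\sqrt d}{\ell+\sqrt d}=r_*-1 .
\]
We use \eqref{e:F2} if $\lambda\le\lambda_*$, and \eqref{e:F1} if $\lambda>\lambda_*$. In both cases $k<r_*-1$, which is \eqref{e:bound2}. \qed

\section{The defocusing Schr\"odinger equation}\label{s:nls}

Let $\psi$ be a smooth solution of \eqref{e:nls} on $(-T,0)\times\R^d$, with $p>1$, and set $\ell=4/(p-1)$. Where $\psi\ne0$, the density $\rho=|\psi|^2$ and the velocity $u=\operatorname{Im}(\nabla\psi/\psi)$ satisfy the Madelung equations
\begin{equation}\label{e:madelung}
\partial_t\rho+\dv(\rho u)=0,\qquad
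\partial_tu+\nabla\left(\frac{|u|^2}2+|\psi|^{p-1}\right)=\nabla\frac{\Delta|\psi|}{2|\psi|},
\end{equation}
and $u$ is locally a gradient. We define the rescaled amplitude and velocity by
\[
|\psi(t,x)|=(-t)^{\ell\theta/2}a(s,y),\qquad u(t,x)=(-t)^\theta W(s,y).
\]
The last term in \eqref{e:madelung} is of lower order exactly when $\theta<-1/2$, that is, $r>2$. This is the regime of \cite{MRRS3,CGSS2}. We assume that, as $s\to\infty$,
\begin{equation}\label{e:nls-conv}
a(s,\cdot)\to A\ \text{ in }C^1_{\rm loc}(\R^d),\qquad W(s,\cdot)\to U\ \text{ in }C^0_{\rm loc}(\R^d),
\end{equation}
where
\begin{equation}\label{e:nls-prof}
A,U\in C^1(\R^d),\qquad A>0,\qquad U(y)=o(|y|)\ \text{ as }|y|\to\infty .
\end{equation}
Since $A>0$, the field $W(s,\cdot)$ is defined on any given ball once $s$ is large.

\begin{theorem}\label{t:nls}
Let $d\ge2$, $p>1$ and $-1<\theta<-1/2$. If a smooth solution of \eqref{e:nls} satisfies \eqref{e:nls-conv} and \eqref{e:nls-prof}, then $r<r_*(d,\ell)$, and
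\[
d\ge5,\qquad p>1+\frac4{d-2\sqrt d}.
\]
In particular, no singularity of this form exists in dimensions $2$, $3$ and $4$, whatever the power $p$.
\end{theorem}

\begin{proof}
Fix a ball $B_R$. For large $s$, \eqref{e:madelung} becomes, on $B_R$,
\begin{align*}
&\partial_s(a^2)+\ell\delta a^2+\beta y\cdot\nabla(a^2)+\dv(a^2W)=0,\\
&\partial_sW+\delta W+\beta y\cdot\nabla W+\nabla\left(\frac{|W|^2}2+a^{p-1}\right)
=\frac{e^{2\nu s}}2\,\nabla\left(\dv\frac{\nabla a}a+\frac{|\nabla a|^2}{a^2}\right).
\end{align*}
Here $\nu<0$, and $\nabla a/a$ stays bounded on $B_R$. So the right side tends to zero in $\mathcal D'(B_R)$. The other terms converge by \eqref{e:nls-conv}, and Lemma \ref{l:limit} removes the time derivatives. The field $U$ satisfies \eqref{e:irrot}, being a locally uniform limit of gradients.

Define $C>0$ by $\ell C^2/2=A^{p-1}$. Then $A^2$ is a constant multiple of $C^\ell$, and the limiting equations are \eqref{e:profile}. Theorem \ref{t:euler} gives
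\[
2<r<\frac{d+\ell}{\ell+\sqrt d}.
\]
Hence $0<\ell<d-2\sqrt d$, which is the conclusion.
\end{proof}

\section{The Landau and Boltzmann equations}\label{s:kin}

Let $\gamma\in[-3,2]$. We treat the two collision operators together through their weak form,
\[
\int Q(f,f)\,\psi\dd v=\iint f(v)f(v_*)\,\mathcal K[\psi](v,v_*)\dd v\dd v_* .
\]
Write $\psi_*=\psi(v_*)$ and $z=v-v_*$. For the Landau operator,
\[
\mathcal K[\psi]=\tfrac12|z|^{\gamma}\big(|z|^2\mathrm{Id}-z\otimes z\big):\big(D^2\psi+(D^2\psi)_*\big)-2|z|^\gamma z\cdot\big(\nabla\psi-(\nabla\psi)_*\big).
\]
For the Boltzmann operator,
\[
\mathcal K[\psi]=\tfrac12|z|^\gamma\int_{\mathbb S^2}b(\cos\eta)\big(\psi(v')+\psi(v_*')-\psi-\psi_*\big)\dd\omega .
\]
Here $v',v_*'=\frac12(v+v_*)\pm\frac12|z|\omega$, the angle between $\omega$ and $z$ is $\eta$, and the integration over the azimuth is performed first. We assume that $b>0$ and $\int_0^\pi b(\cos\eta)\,\eta^2\sin\eta\dd\eta<\infty$. This includes hard spheres and the usual non-cutoff kernels. In both cases $\mathcal K[\psi]=0$ for $\psi=1,v_i,|v|^2$. Moreover, $\mathcal K[\psi](v,v_*)$ depends only on $\psi$ near the ball $\{|\xi|\le|v|+|v_*|\}$, and Taylor's formula gives
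\begin{equation}\label{e:Kbound}
|\mathcal K[\psi](v,v_*)|\lesssim|v-v_*|^{\gamma+2}\sup_{|\xi|\le|v|+|v_*|}|D^2\psi(\xi)| ;
\end{equation}
see \cite{Vil}, or \cite[Section 5]{BGS}.

Let $X$ be the space with norm $\|h\|_X=\|\langle\cdot\rangle^4h\|_{L^1(\R^3)}+\|h\|_{L^2(\R^3)}$. Since $-1\le\gamma+2\le4$, Young's inequality gives
\begin{equation}\label{e:bilinear}
\iint|h_1(v)|\,|h_2(v_*)|\,|v-v_*|^{\gamma+2}\dd v\dd v_*\lesssim\|h_1\|_X\|h_2\|_X .
\end{equation}
By a weak solution of \eqref{e:kin} we mean a nonnegative $f\in L^\infty_{\rm loc}((-T,0)\times\R^3_x;X)$ that solves the equation in the sense of distributions, with $Q$ defined as above.

We consider singularities of the form
\begin{equation}\label{e:ansatz-kin}
f(t,x,v)=\phi(t,x,v)+\frac1{(-t)^\alpha}\,g(y,w),\qquad y=\frac x{(-t)^{1+\theta}},\quad w=\frac v{(-t)^\theta}.
\end{equation}
The Type I singularities of \cite{BGS} have $\alpha=1+\theta(3+\gamma)$, so that transport and collisions are in balance. We are concerned with the \emph{hydrodynamic} range
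\begin{equation}\label{e:hydro}
\alpha>1+\theta(3+\gamma),
\end{equation}
in which collisions dominate. For the error we assume that, for every $R>0$,
\begin{equation}\label{e:error-kin}
\lim_{t\to0}\ \sup_{|y|\le R}\big\|(-t)^\alpha\phi\big(t,(-t)^{1+\theta}y,(-t)^\theta\,\cdot\,\big)\big\|_X=0 .
\end{equation}
For the profile we assume that
\begin{equation}\label{e:g}
\begin{gathered}
g\in C^\infty(\R^6),\qquad g>0,\qquad \sup_{|y|\le R,\ w\in\R^3}\langle w\rangle^Ng<\infty\ \text{ for all }R,N,\\
D_w^2\log g(y,\cdot)\text{ grows at most polynomially, for each }y .
\end{gathered}
\end{equation}
We denote by $\varrho(y)$, $U(y)$ and $\Theta(y)$ the density, mean velocity and temperature of $g(y,\cdot)$. As before, $V=\beta y+U$.

A zero of $V$ is called a \emph{stagnation point}. Let $\mu_1,\mu_2,\mu_3$ be the eigenvalues of the Jacobian matrix $DV$ there. The point is \emph{hyperbolic} if no $\mu_j$ has zero real part, and it is a \emph{source} if all of them have positive real part. We call a source \emph{resonant} if
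\begin{equation}\label{e:resonance}
\mu_j=2\nu+k_1\mu_1+k_2\mu_2+k_3\mu_3
\end{equation}
for some $j$ and some integers $k_1,k_2,k_3\ge0$.

\begin{theorem}\label{t:kin}
Let $\gamma\in[-3,2]$ and $\theta>-1$, and let $\alpha$ satisfy \eqref{e:hydro}. Let $f$ be a weak solution of the Landau or Boltzmann equation of the form \eqref{e:ansatz-kin}, and assume \eqref{e:error-kin} and \eqref{e:g}. Suppose that $\nabla U(y)\to0$ as $|y|\to\infty$, and that at least one of the following holds:
\begin{itemize}
\item[(a)] $\curl U=0$;
\item[(b)] all stagnation points are hyperbolic, and no source is resonant.
\end{itemize}
Then $\alpha=0$ and
\[
-\frac1{3+\sqrt3}\le\theta<-\frac1{3+\gamma}.
\]
In particular, no singularity of this form exists when $\gamma\le\sqrt3$.
\end{theorem}

\begin{remark}
The singularities of \cite{BCGJVY,JSWZZ} are built on radial profiles in the range \eqref{e:hydro}, for every $\gamma\in(\sqrt3,2]$. Compared with the discussion of hard potentials in \cite{GHS}, the point of Theorem \ref{t:kin} is that the Euler profile is not required to be one of the known ones, or to have any symmetry.
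\end{remark}

\begin{remark}
The proof shows that $\nu>0$ and that $\mu_1+\mu_2+\mu_3=3\nu$ at every stagnation point. A resonant source therefore has an eigenvalue whose real part is at least twice the average. In particular, a source at which the compression is nearly isotropic is never resonant.
\end{remark}

The proof rests on two lemmas. The first identifies the limiting equations.

\begin{lemma}\label{l:kin-limit}
Under the assumptions \eqref{e:hydro}, \eqref{e:error-kin} and \eqref{e:g},
\[
g(y,w)=\frac{\varrho}{(2\pi\Theta)^{3/2}}\exp\left(-\frac{|w-U|^2}{2\Theta}\right),
\]
where $\varrho>0$, $U$ and $\Theta>0$ are smooth and satisfy
\begin{equation}\label{e:full}
\begin{split}
&(\alpha-3\theta)\varrho+V\cdot\nabla\varrho+\varrho\dv U=0,\\
&-\theta U+V\cdot\nabla U+\varrho^{-1}\nabla(\varrho\Theta)=0,\\
&-2\theta\,\Theta+V\cdot\nabla\Theta+\tfrac23\Theta\dv U=0 .
\end{split}
\end{equation}
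\end{lemma}

\begin{proof}
The function $F(s,y,w)=(-t)^\alpha f(t,x,v)$ is a weak solution of
\begin{equation}\label{e:rescaled}
\partial_sF+\alpha F+(\beta y+w)\cdot\nabla_yF+\theta\, w\cdot\nabla_wF=\frac1{\varepsilon(s)}\,Q(F,F),
\end{equation}
where $\varepsilon(s)=e^{-(\alpha-1-\theta(3+\gamma))s}$. By \eqref{e:hydro}, $\varepsilon$ and $\varepsilon'$ tend to zero. By \eqref{e:error-kin}, $F(s,y,\cdot)\to g(y,\cdot)$ in $X$, locally uniformly in $y$.

We test \eqref{e:rescaled} with $\varepsilon(s)\zeta(s-n)\xi(y)\psi(w)$, where $\zeta,\xi,\psi$ are smooth and compactly supported, and let $n\to\infty$. The left side tends to zero. On the right side we pass to the limit by \eqref{e:Kbound} and \eqref{e:bilinear}. Since $y\mapsto g(y,\cdot)$ is continuous with values in $X$, we obtain
\begin{equation}\label{e:Qzero}
\iint g(y,w)\,g(y,w_*)\,\mathcal K[\psi](w,w_*)\dd w\dd w_*=0\qquad\text{for every }y .
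\end{equation}
Let $\chi_0\in C_c^\infty(\R^3)$ be equal to $1$ near the origin. We fix $y$, take $\psi=\chi_0(w/n)\log g(y,w)$, and let $n\to\infty$. By \eqref{e:g}, the Hessians of these functions are bounded by a fixed polynomial. So \eqref{e:Kbound} and dominated convergence give \eqref{e:Qzero} with $\psi=\log g(y,\cdot)$. The integral is then minus the entropy production of $g(y,\cdot)$. By the $H$-theorem \cite{Vil}, it vanishes only if $g(y,\cdot)$ is a Maxwellian. Thus $\log g$ is a quadratic polynomial in $w$. Its coefficients are smooth in $y$, because they are determined linearly by the values of $\log g$ at finitely many $w$.

Next, let $\psi$ be one of $1,w_i,|w|^2$, and let $j$ be its degree. We test \eqref{e:rescaled} in $w$ with $\psi_n=\chi_0(w/n)\psi$. The Hessians $D^2\psi_n$ are uniformly bounded, and $\mathcal K[\psi_n](w,w_*)=0$ for large $n$, at each fixed $(w,w_*)$. By \eqref{e:Kbound} and \eqref{e:bilinear}, the collision term disappears as $n\to\infty$. What remains is
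\[
\big(\partial_s+\alpha-(3+j)\theta+\beta y\cdot\nabla_y\big)\int F\psi\dd w+\dv_y\int wF\psi\dd w=0 .
\]
By Lemma \ref{l:limit}, $g$ satisfies the same five equations without $\partial_s$. Since $g$ is a Maxwellian, they say that $(-t)^{3\theta-\alpha}\varrho(y)$, $(-t)^\theta U(y)$ and $(-t)^{2\theta}\Theta(y)$ solve the full Euler system of a monatomic gas in conservative form. Its non-conservative form is \eqref{e:full}.
\end{proof}

The second lemma reduces \eqref{e:full} to the system studied in Section \ref{s:proof}. Let $S=\log(\Theta^{3/2}/\varrho)$ be the specific entropy.

\begin{lemma}\label{l:potential}
Let $\theta>-1$, and let $(\varrho,U,\Theta)$ be a smooth solution of \eqref{e:full} with $\varrho,\Theta>0$ and $\nabla U\to0$ at infinity. Then $\alpha=0$ and $\nu>0$. If moreover $\theta<0$, and {\rm(a)} or {\rm(b)} holds, then $S$ is constant and $\curl U=0$.
\end{lemma}

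\begin{proof}
We have $U=o(|y|)$, so there is $R_1$ such that
\begin{equation}\label{e:outward}
V(y)\cdot y\ge\tfrac\beta2|y|^2\qquad\text{for }|y|\ge R_1 .
\end{equation}
By Brouwer's theorem, $V$ has a zero. The first and third equations in \eqref{e:full} give $V\cdot\nabla S=\alpha$, and evaluating at this zero shows that $\alpha=0$. We can now write
\begin{gather}
V\cdot\nabla S=0,\qquad \dv(\varrho V)=3\nu\varrho,\label{e:mass}\\
V\cdot\nabla V=\nu V+\nabla\left(\tfrac12\beta\delta|y|^2-\tfrac52\Theta\right)+\Theta\nabla S .\label{e:newton}
\end{gather}
Integrating the second equation in \eqref{e:mass} over $B_{R_1}$ and using \eqref{e:outward}, we find $\nu>0$.

Let $Y_s$ be the flow of $V$. It is defined for all $s\in\R$, because $V$ is globally Lipschitz. By \eqref{e:outward}, every trajectory is bounded for $s\le0$, and a trajectory that leaves $\overline{B_{R_1}}$ tends to infinity as $s\to+\infty$. Note that $S\circ Y_s=S$.

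\emph{Case} (a). The open set $O=\{\nabla S\ne0\}$ is invariant under the flow. Since $V$ is a gradient, the curl of \eqref{e:newton} is $\nabla\Theta\times\nabla S=0$. On $O$, therefore, $V\cdot\nabla\Theta=0$, and the third equation in \eqref{e:full} gives $\dv U=3\theta\ne0$. As $\nabla U\to0$ at infinity, $O$ is bounded. Being invariant, it satisfies by \eqref{e:mass}
\[
\int_O\varrho\dd y=\int_{Y_s(O)}\varrho\dd y=e^{3\nu s}\int_O\varrho\dd y .
\]
Hence $O$ is empty, and $S$ is constant.

\emph{Case} (b). The stagnation points are isolated and lie in $B_{R_1}$, so there are finitely many. By \eqref{e:mass} and \eqref{e:newton}, the function $H=\frac12|V|^2+\frac52\Theta-\frac12\beta\delta|y|^2$ satisfies
\[
V\cdot\nabla H=\nu|V|^2 .
\]
It follows that $\int_{-\infty}^0|V(Y_s(y))|^2\dd s<\infty$ for every $y$. The integrand is uniformly continuous, so it tends to zero as $s\to-\infty$. The set of limit points of the trajectory is connected, and hence it is a single stagnation point. Thus $S$ takes finitely many values. Being continuous, it is constant.

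The curl of \eqref{e:newton} now shows that $\Omega=\curl U=\curl V$ solves
\begin{equation}\label{e:vort}
V\cdot\nabla\Omega=(DV)\Omega+(\nu-\dv V)\,\Omega .
\end{equation}
Let $y_*$ be a source and $J=DV(y_*)$. By \eqref{e:mass}, $\dv V(y_*)=3\nu$. We claim that $\Omega$ vanishes to infinite order at $y_*$. If not, let $P(\xi)$ be the first nonzero homogeneous term of its Taylor series, with $\xi=y-y_*$, and let $n$ be its degree. The terms of degree $n$ in \eqref{e:vort} give
\[
(J\xi)\cdot\nabla P-JP=-2\nu P .
\]
On homogeneous vector polynomials of degree $n$, the operator on the left has the eigenvalues $k_1\mu_1+k_2\mu_2+k_3\mu_3-\mu_j$, with $k_1+k_2+k_3=n$. This is clear on monomials if $J$ is diagonal, and follows by continuity in general. We arrive at \eqref{e:resonance}, contrary to (b). The claim follows.

If $Y_s(y)\to y_*$ as $s\to-\infty$, then $|Y_s(y)-y_*|\lesssim e^{-c_0|s|}$ for some $c_0>0$. Along this trajectory, \eqref{e:vort} is a linear differential equation with bounded coefficients. So there is $C_0$ such that, for every $n$,
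\[
|\Omega(y)|\le e^{C_0|s|}\,|\Omega(Y_s(y))|\le C_n\,e^{(C_0-nc_0)|s|},\qquad s\le0 .
\]
Taking $n>C_0/c_0$ and $s\to-\infty$, we get $\Omega(y)=0$. The remaining points $y$ lie on the unstable manifolds of the hyperbolic stagnation points that are not sources. These manifolds have dimension at most two, so their union has measure zero. By continuity, $\Omega\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kin}]
By Lemma \ref{l:kin-limit} and the first part of Lemma \ref{l:potential}, $\alpha=0$. Then \eqref{e:hydro} says that $\gamma>-3$ and $\theta<-1/(3+\gamma)$. In particular $\theta<0$, so Lemma \ref{l:potential} shows that $\curl U=0$ and that $S$ is constant.

Set $C=(5\Theta/3)^{1/2}$. Then $\varrho^{-1}\nabla(\varrho\Theta)=\frac52\nabla\Theta=3C\nabla C$, and the last two equations in \eqref{e:full} become \eqref{e:profile} with $d=\ell=3$. The conditions \eqref{e:profile-cond} and \eqref{e:irrot} hold. Theorem \ref{t:euler} gives
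\[
\frac1{1+\theta}\le1+\frac2{(1+\sqrt3)^2}=3-\sqrt3,
\]
which is equivalent to $\theta\ge-1/(3+\sqrt3)$. The two bounds on $\theta$ are compatible only if $\gamma>\sqrt3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGJVY} J. Bedrossian, J. Chen, M. P. Gualdani, S. Ji, V. Vicol, and J. Yang. Finite time singularities in the Landau equation with very hard potentials. arXiv:2602.05981, 2026.

\bibitem{BGS} J. Bedrossian, M. P. Gualdani, and S. Snelson. Non-existence of some approximately self-similar singularities for the Landau, Vlasov-Poisson-Landau, and Boltzmann equations. {\em Trans. Amer. Math. Soc.}, 375, 2022.

\bibitem{BCG} T. Buckmaster, G. Cao-Labora, and J. G\'omez-Serrano. Smooth imploding solutions for 3D compressible fluids. {\em Forum Math. Pi}, 13, 2025.

\bibitem{CGSS1} G. Cao-Labora, J. G\'omez-Serrano, J. Shi, and G. Staffilani. Non-radial implosion for compressible Euler and Navier-Stokes in $\mathbb T^3$ and $\R^3$. arXiv:2310.05325, 2023.

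\bibitem{CGSS2} G. Cao-Labora, J. G\'omez-Serrano, J. Shi, and G. Staffilani. Non-radial implosion for the defocusing nonlinear Schr\"odinger equation in $\mathbb T^d$ and $\R^d$. arXiv:2410.04532, 2024.

\bibitem{CIV} P. Constantin, M. Ignatova, and V. Vicol. On putative self-similarity for incompressible 3D Euler. arXiv:2602.17570, 2026.

\bibitem{EL} V. Elling and T.-P. Liu. The ellipticity principle for self-similar potential flows. {\em J. Hyperbolic Differ. Equ.}, 2:909--917, 2005.

\bibitem{GH} W. Golding and C. Henderson. On hydrodynamic implosions and the Landau-Coulomb equation. arXiv:2511.03033, 2025.

\bibitem{GHS} W. Golding, C. Henderson, and L. Silvestre. Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations. arXiv:2605.20426, 2026.

\bibitem{Gud} G. Guderley. Starke kugelige und zylindrische Verdichtungsst\"o{\ss}e in der N\"ahe des Kugelmittelpunktes bzw. der Zylinderachse. {\em Luftfahrtforschung}, 19, 1942.

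\bibitem{JSWZZ} N. Jiang, F. Shao, D. Wei, Z. Zhang, and K. Zhou. On blow-up for the cut-off Boltzmann equation with very hard potentials. arXiv:2611.02970, 2026.

\bibitem{Kid} R. E. Kidder. Theory of homogeneous isentropic compression and its application to laser fusion. {\em Nucl. Fusion}, 14:53--60, 1974.

\bibitem{Laz} R. B. Lazarus. Self-similar solutions for converging shocks and collapsing cavities. {\em SIAM J. Numer. Anal.}, 18:316--371, 1981.

\bibitem{MRRS3} F. Merle, P. Rapha\"el, I. Rodnianski, and J. Szeftel. On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations. {\em Invent. Math.}, 227:247--413, 2022.

\bibitem{MRRS1} F. Merle, P. Rapha\"el, I. Rodnianski, and J. Szeftel. On the implosion of a compressible fluid I: Smooth self-similar inviscid profiles. {\em Ann. of Math.}, 196:567--778, 2022.

\bibitem{MRRS2} F. Merle, P. Rapha\"el, I. Rodnianski, and J. Szeftel. On the implosion of a compressible fluid II: Singularity formation. {\em Ann. of Math.}, 196:779--889, 2022.

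\bibitem{SWWZ} F. Shao, D. Wei, S. Wang, and Z. Zhang. Blow-up of the 3-D compressible Navier-Stokes equations for monatomic gases. arXiv:2501.15701, 2025.

\bibitem{Vil} C. Villani. A review of mathematical topics in collisional kinetic theory. In {\em Handbook of Mathematical Fluid Dynamics, Vol. I}, pages 71--305. North-Holland, 2002.

\end{thebibliography}

\end{document}
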